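\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\title[Instantons on class $\mathrm{VII}_0$ surfaces with $b_2=1$]
{A Short Computation of the $\mathrm{PU}(2)$-Instanton Moduli Spaces on Minimal Class~VII Surfaces with $b_2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\name}[1]{\textsc{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
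\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mst}{\mathcal M^{\rm st}}
\newcommand{\Mpst}{\mathcal M^{\rm pst}}
\newcommand{\End}{\mathcal{E}nd_0\,}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\begin{abstract}
We give a short proof of \name{Sch\"obel}'s description of the moduli space of polystable rank two bundles with canonical determinant and $c_2=0$ on a minimal class VII surface with $b_2=1$. For every \name{Gauduchon} metric this space is a closed disc with finitely many pairs of points identified. We control the non-filtrable bundles by restricting them to the rational curve of the surface, so that no deformation to blown-up \name{Hopf} surfaces is needed. One application of the maximum principle treats the boundary and the double points together.
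\end{abstract}

\maketitle

\section{Introduction}

On a compact complex surface, the \name{Kobayashi}-\name{Hitchin} correspondence turns the computation of instanton moduli spaces into the classification of polystable holomorphic bundles. If the surface is not algebraic, some of these bundles may have no subsheaf of rank one, and such non-filtrable bundles cannot be found among extensions of rank one sheaves. On elliptic surfaces they can be studied through their restrictions to the fibres, as \name{P.~J.~Braam} and \name{J.~Hurtubise} did for \name{Hopf} surfaces \cite{BH}. A minimal class VII surface with $b_2=1$ has at most two curves. We will see that restriction to one of them is still enough.

The moduli space in question consists of the polystable rank two bundles with determinant $\cK$ and $c_2=0$. \name{A.~Teleman} introduced it to prove that these surfaces contain a curve \cite{T05}, which completed their classification. \name{K.~Sch\"obel} then determined it for each surface of the list and each \name{Gauduchon} metric \cite{S}. It is a closed disc, which on an \name{Enoki} surface may cross itself an arbitrarily large finite number of times. The purpose of this article is to give a simpler proof of that result, restated as theorem~\ref{theo:main}.

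The principal difficulty is to exclude further components. In \cite{S}, the only complete proof known to us, the surface is deformed into blown-up \name{Hopf} surfaces. A hypothetical compact component is carried along in a parametrised instanton moduli space, and a theorem of \name{M.~Toma} \cite{Toma} gives the contradiction. The structure at the boundary, the centre and the singular points is adapted from \cite{T05}. The double points are located by classifying all simple filtrable bundles, which involves line bundles on multiple curves.

Our argument stays on the given surface and uses its nodal rational curve $C$. If $C^2=0$, a non-filtrable bundle in the moduli space is non-trivial on the normalisation of $C$, and this property cannot persist on an open set. If $C^2=-1$, a rank count shows that any compact component would contain two non-filtrable bundles which are meromorphically isomorphic, and restriction to $C$ shows that the isomorphism has no pole. The curve $C$ also tells us which points of the disc are identified. Finally, the maximum principle shows that the image of the punctured disc is open, at its boundary and singular points as well as elsewhere.

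Several ingredients are borrowed. The two types of extensions and the use of the quadratic term of the \name{Kuranishi} map come from \cite[section~3]{T05}. So does the idea of projecting a family over a compact curve to the surface. \name{Teleman} treats such families by means of moduli of bundles on the curve \cite{T05,T08} or of determinant line bundles \cite{T13}, where we count ranks. The isomorphism in lemma~\ref{lem:A} is due to \name{Sch\"obel}. Restriction of endomorphism bundles to a cycle, and the discriminant of an elementary modification, were used by \name{M.~K\"uhnel} in his work on rigid bundles \cite{Ku}; he attributes the first technique to \name{R.~Moraru}. Stable bundles of discriminant zero are excluded as in \cite{Toma}, and the metric is varied as in \cite{T06}.

We prove all of these steps. We take for granted the classification of the surfaces, to which the theorem refers, and general results: the \name{Kobayashi}-\name{Hitchin} correspondence, \name{Uhlenbeck} compactness, \name{Kuranishi} models, the direct image theorems and \name{Buchdahl}'s ampleness criterion.

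\medskip

Section~\ref{sec:surfaces} collects the facts about the surfaces. Sections~\ref{sec:filtrable} to~\ref{sec:stability} deal with filtrable bundles, the singularities of the moduli space and stability. Limits of filtrable bundles are studied in section~\ref{sec:boundary} and non-filtrable bundles in section~\ref{sec:nonfiltrable}. The theorem is assembled in section~\ref{sec:moduli}.

\section{Minimal class VII surfaces with $b_2=1$}
\label{sec:surfaces}

Throughout, $S$ is a minimal class VII surface with $b_2(S)=1$ and $\cK$ is its canonical bundle. Tensor products of line bundles are written by juxtaposition, and the \emph{class} of a line bundle or divisor is its first \name{Chern} class. The following is known from the classification \cite{T05,Na,Kato}. One has $\pi_1(S)\cong\Z$, $\chi(\cO)=0$ and $H^2(S,\Z)=\Z k$, where $k=c_1(\cK)$ and $k^2=-1$. Meromorphic functions on $S$ are constant. The surface contains a rational curve $C$ with one node and is of one of three kinds.
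\begin{itemize}
\item The \emph{half \name{Inoue} surface}: $C$ is the only curve, it has class $-k$, and $\cK^2\cong\cO(-2C)$.
\item An \emph{\name{Enoki} surface}: $C$ is the only curve and has class $0$.
\item A \emph{parabolic \name{Inoue} surface}: $C$ has class $0$, the only other curve is an elliptic curve $C'$ of class $-k$, and $\cK\cong\cO(-C-C')$.
\end{itemize}

Fix a \name{Gauduchon} metric, that is, a positive $(1,1)$-form $\omega$ with $\partial\dbar\omega=0$. The degree of a line bundle is the integral of a \name{Chern} form against $\omega$. It is positive for every non-trivial line bundle with a non-zero section. There is an isomorphism $\Pic^0(S)\cong\C^*$ under which the degree is a positive multiple of $\log|z|$ \cite{LT}. We denote the element of order two by $\cF$ and put
\[
\varrho:=\tfrac12\deg\cK,\qquad D:=\{\cL\in\Pic^0(S):\deg\cL<\varrho\}\cup\{0\}\subset\C .
\]
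Thus $D$ is an open disc; let $\bar D$ be its closure. By the list above, $\varrho\ge0$ is possible only on an \name{Enoki} surface.

The list also shows that a line bundle of class $nk$ with $n\ge1$ has no non-zero section, which we use constantly. The elements of $\Pic^0(S)$ with a non-zero section form a discrete set: they are the $\cO(rC)$, $r\ge0$, if $C^2=0$, and $\cO$ alone otherwise. \name{Riemann}-\name{Roch} and \name{Serre} duality give
\begin{equation}\label{eq:h1}
h^1(\cN)=h^0(\cN)\le1,\qquad h^1(\cN\cK^{-1})=1+h^0(\cN\cK^{-1})
\end{equation}
for $\cN\in\Pic^0(S)$.

\begin{lemma}\label{lem:C}
Suppose that $C^2=0$.
\begin{enumerate}
\item The restriction $\Pic^0(S)\to\Pic^0(C)$ is bijective.
\item The natural map $H^1(\cO)\to H^1(\cO(rC))$ is bijective for all $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN\in\Pic^0(S)$ be trivial on $C$. Passing to the inverse if necessary, assume $\deg\cN\le0$. Then $H^1(\cN(-C))=0$ by \eqref{eq:h1}, so a trivialising section of $\cN|_C$ extends to $S$, and $\cN$ is trivial. Restriction is therefore an injective holomorphic homomorphism $\C^*\to\C^*$, hence bijective. In particular, for $j\ge1$ the degree zero bundle $\cO_C(jC)$ is non-trivial and so has no cohomology. This gives (2).
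\end{proof}

\section{Filtrable bundles}
\label{sec:filtrable}

For a rank two bundle $\cV$ put $\Delta(\cV):=4c_2(\cV)-c_1(\cV)^2$. On $S$ the \name{Riemann}-\name{Roch} theorem reads
\begin{equation}\label{eq:RR}
4\chi(\cV)=(c_1(\cV)-k)^2+1-\Delta(\cV),\qquad\chi(\End\cV)=-\Delta(\cV).
\end{equation}
The letter $\cE$ is reserved for holomorphic bundles with
\begin{equation}\label{eq:type}
\rank\cE=2,\qquad\det\cE\cong\cK,\qquad c_2(\cE)=0 .
\end{equation}
They satisfy $\Delta(\cE)=1$ and $\cE^\vee\otimes\cK\cong\cE$. Hence, for $\cN\in\Pic^0(S)$,
\begin{equation}\label{eq:dual}
\chi(\cE\otimes\cN)=0,\qquad h^2(\cE\otimes\cN^{-1})=h^0(\cE\otimes\cN).
\end{equation}
A rank two bundle is \emph{filtrable} if it has a coherent subsheaf of rank one.

\begin{proposition}\label{prop:ext}
Every saturated rank one subsheaf of $\cE$ is a subbundle. It presents $\cE$ as one of the extensions
\begin{gather}
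0\longrightarrow\cL\longrightarrow\cE\longrightarrow\cL^{-1}\cK\longrightarrow0,\label{eq:I}\\
0\longrightarrow\cR^{-1}\cK\longrightarrow\cE\longrightarrow\cR\longrightarrow0\label{eq:II}
\end{gather}
with $\cL,\cR\in\Pic^0(S)$.
\end{proposition}

\begin{proof}
The subsheaf is reflexive, hence invertible, say of class $nk$. The quotient is a line bundle twisted by an ideal of finite colength $\ell$. Now $0=c_2(\cE)=\ell+n(n-1)$ forces $\ell=0$ and $n\in\{0,1\}$.
\end{proof}

We say that $\cE$ is \emph{of the first kind} if it has a presentation \eqref{eq:I}. A line bundle of class $0$ has no non-zero morphism to one of class $k$. Consequently $\cE$ is of the first kind as soon as $\Hom(\cN,\cE)\ne0$ for some $\cN\in\Pic^0(S)$. For the same reason, $\cL$ is then the only line subbundle of class $0$, and
\begin{equation}\label{eq:hom}
\Hom(\cN,\cE)=H^0(\cN^{-1}\cL)\qquad\text{for all }\cN\in\Pic^0(S).
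\end{equation}

The extensions \eqref{eq:I} are classified by $H^1(\cL^2\cK^{-1})$. By \eqref{eq:h1} this space is a line if $\deg\cL<\varrho$ or if $S$ is an \name{Enoki} surface. In these cases we write $\cE_\cL$ for the middle term of the non-split extension. By \name{Grauert}'s theorem the lines form a holomorphic line bundle, so the $\cE_\cL$ form a holomorphic family locally in $\cL$.

The extensions \eqref{eq:II} are classified by $H^1(\cR^{-2}\cK)\cong H^1(\cR^2)^*$. This space is a line if $\cR$ belongs to
\[
R(S):=\{\cR\in\Pic^0(S):H^0(\cR^2)\ne0\}
\]
and is zero otherwise. For $\cR\in R(S)$ we write $\cA_\cR$ for the middle term of the non-split extension. Note that $\deg\cR\ge0$ for all such $\cR$.

\begin{lemma}\label{lem:A}
If $C^2=0$, then $\cA_\cR$ is of the first kind, with $\cL\cong\cR^{-1}(-C)$. On an \name{Enoki} surface, $\cA_\cR\cong\cE_{\cR^{-1}(-C)}$.
\end{lemma}

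\begin{proof}
Write $\cR^2\cong\cO(rC)$. The inclusion $\cR(-jC)\to\cR$ lifts to $\cA_\cR$ exactly when the map $H^1(\cR^{-2}\cK)\to H^1(\cR^{-2}\cK(jC))$ vanishes. The dual map is
\[
H^1\big(\cO((r-j)C)\big)\longrightarrow H^1\big(\cO(rC)\big).
\]
It is zero for $j=r+1$ by \eqref{eq:h1}, and non-zero for $j\le r$ by lemma~\ref{lem:C}. So $\cA_\cR$ is of the first kind. The map $\cL\to\cR$ identifies $\cL$ with an invertible subsheaf which lifts and contains $\cR(-(r+1)C)$. Hence $\cL\cong\cR(-(r+1)C)\cong\cR^{-1}(-C)$.

An \name{Enoki} surface has no divisor of class $-k$, so $\Hom(\cL^{-1}\cK,\cR)=0$. As $\cL\not\cong\cR$, the sum $\cL\oplus\cL^{-1}\cK$ cannot map onto $\cR$. Thus \eqref{eq:I} does not split.
\end{proof}

\section{The local structure}
\label{sec:local}

A rank two bundle is \emph{stable} if its invertible subsheaves have less than half the degree of its determinant. For $\cE$ this means that all line subbundles have degree less than $\varrho$. Non-filtrable bundles are stable, and stable bundles are simple.

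The isomorphism classes of stable bundles of type \eqref{eq:type} form a complex space $\Mst$. Its germ at $\cE$ carries a universal family and is the zero locus of the \name{Kuranishi} map
\[
\big(H^1(\End\cE),0\big)\longrightarrow H^2(\End\cE),\qquad v\longmapsto\tfrac12[v,v]+O(|v|^3),
\]
see \cite{Ko,LT}. By \eqref{eq:RR}, $h^1(\End\cE)=1+h^2(\End\cE)$.

\begin{proposition}\label{prop:local}
Let $\cE$ be stable. If $\cE\cong\cE_\cR$ with $\cR\in R(S)$, the germ of $\Mst$ at $\cE$ is a node $\{xy=0\}\subset\C^2$. Otherwise it is a smooth curve with tangent space $H^1(\End\cE)$.
\end{proposition}

\begin{proof}
The dual of $H^2(\End\cE)$ is $H^0(\End\cE\otimes\cK)$. A non-zero element $\phi$ of the latter is nilpotent, because $\det\phi\in H^0(\cK^2)=0$. Its kernel is a line subbundle $\cR$, and $\phi$ comes from a morphism $\cR^{-1}\cK\to\cR\cK$, that is, from a section of $\cR^2$. Hence $\cR$ has class $0$, lies in $R(S)$, and $\cE\cong\cE_\cR$. This proves the second statement.

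Now let $\cE=\cE_\cR$. Then $0\le\deg\cR<\varrho$, so $S$ is an \name{Enoki} surface. We have just seen that $H^0(\End\cE\otimes\cK)=H^0(\cR^2)=\C\phi$. The \name{Kuranishi} map is thus a function of two variables with \name{Hesse} form
\[
B(u,v)=\int_S\tr\big(\phi\,[u,v]\big)=\pm\int_S\tr\big([u,\phi]\wedge v\big).
\]
Let $u$ be the tangent vector of the family $\cE_\cL$ at $\cL=\cR$. It is unobstructed, so $B(u,u)=0$. It is represented by a form which is upper triangular with respect to \eqref{eq:I}, with diagonal $(\alpha,-\alpha)$, where $[\alpha]$ generates $H^1(\cO)$. Therefore $[u,\phi]$ is the image of $2[\alpha]$ under
\[
H^1(\cO)\xrightarrow{\ \phi\ }H^1(\cR^2)\longrightarrow H^1(\End\cE\otimes\cK).
\]
The first map is injective by lemma~\ref{lem:C}. So is the second, since $(\End\cE\otimes\cK)/\cR^2$ is an extension of $\cR^{-2}\cK^2$ by $\cK$ and has no sections. By \name{Serre} duality $B(u,\cdot)\ne0$. Hence $B$ is non-degenerate, and the \name{Morse} lemma gives a node.
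\end{proof}

\section{Stability}
\label{sec:stability}

A bundle $\cE$ is \emph{polystable} if it is stable or the sum of two line bundles of degree $\varrho$. Let $\Mpst$ be the set of isomorphism classes of these bundles, and $X\subset\Mpst$ the subset of bundles of the first kind. Consider the finite set
\[
U(S):=\{\cR^{-1}(-C):\cR\in R(S),\ \deg\cR\le\varrho\}.
\]
It is empty if $\varrho<0$. Otherwise its elements have class $0$ and negative degree, so they lie in $D\setminus R(S)$.

\begin{definition}
For $\cL\in\bar D\setminus(U(S)\cup\{0\})$ put
\[
\Phi(\cL):=\begin{cases}\cE_\cL&\text{if }\deg\cL<\varrho,\\ \cL\oplus\cL^{-1}\cK&\text{if }\deg\cL=\varrho.\end{cases}
\]
\end{definition}

\begin{proposition}\label{prop:stable}
The map $\Phi$ is a bijection from $\bar D\setminus(U(S)\cup\{0\})$ onto $X$. If $C^2=0$, every filtrable point of $\Mpst$ lies in $X$. On the half \name{Inoue} surface, the filtrable points outside $X$ are $\cA_\cO$ and $\cA_\cF$.
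\end{proposition}

\begin{proof}
By proposition~\ref{prop:ext} the split polystable bundles are the $\cL\oplus\cL^{-1}\cK$ with $\cL\in\partial D$. A stable bundle of the first kind is some $\cE_\cL$ with $\deg\cL<\varrho$. In both cases the bundle determines $\cL$.

Conversely, $\cE_\cL$ with $\deg\cL<\varrho$ fails to be stable exactly when it has a presentation \eqref{eq:II} with $\deg\cR\le\varrho$. Such a presentation does not split, since the only line subbundle of class $0$ is not a direct summand. So the condition is that $\cE_\cL\cong\cA_\cR$ with $\cR\in R(S)$ and $\deg\cR\le\varrho$. This requires an \name{Enoki} surface, and by lemma~\ref{lem:A} it is equivalent to $\cL\in U(S)$.

A filtrable bundle which is not of the first kind is some $\cA_\cR$. By lemma~\ref{lem:A} this can only happen on the half \name{Inoue} surface, where $R(S)=\{\cO,\cF\}$. There $\cA_\cR$ is indeed not of the first kind: the map $\cL\to\cR$ would be non-zero, hence an isomorphism, and would split \eqref{eq:II}. Every line subbundle of $\cA_\cR$ therefore gives a non-split extension \eqref{eq:II}. It is thus isomorphic to $\cK$ or $\cF\cK$ and has degree $2\varrho<\varrho$. So $\cA_\cR$ is stable.
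\end{proof}

\section{The boundary and the double points}
\label{sec:boundary}

The topology of $\Mpst$ comes from gauge theory. We use the following standard facts \cite{Bu88,LT,DK}; see also \cite[section~1.2]{T05}.
\begin{enumerate}
\item[(G1)] A stable rank two bundle $\cV$ has a \name{Hermit}ian metric whose \name{Chern} connection is irreducible and projectively anti-self-dual. Hence $\Delta(\cV)\ge0$, with equality only if this connection is projectively flat.
\item[(G2)] Fix a \name{Hermit}ian metric on the smooth bundle underlying \eqref{eq:type}. The map $A\mapsto\dbar_A$ identifies $\Mpst$ with the space of projectively anti-self-dual connections inducing the \name{Chern} connection of $\cK$, modulo gauge transformations of determinant one. We give $\Mpst$ the topology of this space. It is metrisable and contains $\Mst$ as an open subspace. Convergent sequences are represented by $\dbar$-operators converging in $C^\infty$.
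\item[(G3)] $\Mpst$ is compact. Indeed, the lower strata of the \name{Uhlenbeck} compactification would have $\Delta=1-4j<0$ with $j\ge1$, so they are empty.
\end{enumerate}

\begin{remark}\label{rem:closed}
The existence of a non-zero holomorphic section passes to $C^\infty$-limits of $\dbar$-operators, since sections of unit $L^2$-norm subconverge by elliptic estimates. The same holds for sections over $C$. These are the sections over the normalisation which agree at the two preimages of the node.
\end{remark}

We extend $\Phi$ to $U(S)$ by setting
\begin{equation}\label{eq:glue}
\Phi\big(\cR^{-1}(-C)\big):=\Phi(\cR),\qquad\cR\in R(S)\cap\bar D .
\end{equation}

\begin{proposition}\label{prop:continuous}
The map $\Phi\colon\bar D\setminus\{0\}\to\Mpst$ is continuous.
\end{proposition}

\begin{proof}
On $D\setminus(U(S)\cup\{0\})$ it is holomorphic. Let $\cL_n\to\cL$, where $\cL_n\notin U(S)$ and $\cL\in\partial D\cup U(S)$. By (G3) we may assume that $\Phi(\cL_n)$ has a limit $\cE$, and we must show that $\cE=\Phi(\cL)$. By remark~\ref{rem:closed},
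\[
\Hom(\cL,\cE)\ne0\qquad\text{and}\qquad\Hom(\cL|_C,\cE|_C)\ne0 .
\]
The first relation gives $\cE=\Phi(\cL')$ with $\cL'\notin U(S)$ and $H^0(\cL^{-1}\cL')\ne0$. If $\deg\cL=\varrho$, comparison of degrees yields $\cL'\cong\cL$.

Let $\cL=\cR^{-1}(-C)\in U(S)$. By adjunction $\cK|_C\cong\cO_C(-C)$, so $\cE|_C$ is an extension of $\cL'^{-1}(-C)|_C$ by $\cL'|_C$. Both have degree zero, so by the second relation one of them is isomorphic to $\cL|_C$. Lemma~\ref{lem:C} gives $\cL\cong\cL'$ or $\cL\cong\cL'^{-1}(-C)$. As $\cL'\notin U(S)$, we obtain $\cL'\cong\cR$.
\end{proof}

The next proposition takes the place of the local analysis at the reducible connections in \cite[proposition~4.4]{T05} and \cite[section~6]{S}. It holds at every point of $X$.

\begin{proposition}\label{prop:open}
Let $\cE_n\to\cE$ in $\Mpst$ with $\cE\in X$. Then $\cE_n\in X$ for large $n$, and the degrees of the class $0$ line subbundles of the $\cE_n$ are bounded below.
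\end{proposition}

\begin{proof}
Let $\cL\subset\cE$ be the line subbundle of class $0$. If $\cL\notin R(S)$, put $\cN:=\cL$. If $\cL\in R(S)$, then $S$ is an \name{Enoki} surface and we put $\cN:=\cL^{-1}(-C)$. In both cases \eqref{eq:dual} and \eqref{eq:hom} give
\[
h^0(\cE\otimes\cN^{-1})=h^0(\cL\cN^{-1})\ne0,\qquad h^2(\cE\otimes\cN^{-1})=h^0(\cL\cN)=0 .
\]
Write $\cE_\infty:=\cE$ and represent the bundles $\cE_n\otimes\cN^{-1}$ by operators $\dbar_n\to\dbar_\infty$ on one \name{Hermit}ian bundle. Choose a $\dbar$-closed form $\alpha$ generating $H^1(\cO)$. Then $\dbar_n+z\alpha$ represents $\cE_n\otimes\cN_z^{-1}$, where $z\mapsto\cN_z$ is a local parametrisation of $\Pic^0(S)$ with $\cN_0=\cN$. Consider
\[
P_{n,z}\colon A^{0,0}\oplus A^{0,2}\longrightarrow A^{0,1},\qquad(s,\beta)\longmapsto(\dbar_n+z\alpha)s+\dbar_\infty^*\beta .
\]
As maps from the \name{Sobolev} space $L^2_1$ to $L^2$, these are \name{Fredholm} operators of index $\chi(\cE\otimes\cN^{-1})=0$. They are holomorphic in $z$ and converge in norm to $P_{\infty,z}$, uniformly in $z$.

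If $P_{n,z}(s,\beta)=0$, then $(\dbar_n+z\alpha)\dbar_\infty^*\beta=0$. The vanishing of $h^2$ means that $\dbar_\infty\dbar_\infty^*\colon L^2_2\to L^2$ is invertible on $(0,2)$-forms, and so are its small perturbations. Hence there is an $\varepsilon>0$ such that
\[
\ker P_{n,z}=\Hom(\cN_z,\cE_n)\qquad\text{for $|z|\le\varepsilon$ and all large $n\le\infty$}.
\]
By \eqref{eq:hom} the points $z$ with $\Hom(\cN_z,\cE)\ne0$ are isolated. So we may assume that $P_{\infty,z}$ is invertible for $|z|=\varepsilon$. On this circle we then have $\|P_{n,z}^{-1}\|\le c$ for large $n$, with $c$ independent of $n$.

If $P_{n,z}$ were invertible for all $|z|\le\varepsilon$, the maximum principle would give $\|P_{n,0}^{-1}\|\le c$. This is impossible for large $n$, because $P_{\infty,0}$ has a kernel. Therefore $\Hom(\cN_{z_n},\cE_n)\ne0$ for some $|z_n|\le\varepsilon$. Both assertions follow, the second by \eqref{eq:hom}.
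\end{proof}

\section{Non-filtrable bundles}
\label{sec:nonfiltrable}

By propositions~\ref{prop:open} and~\ref{prop:local}, the complement $\Mpst\setminus X$ is a compact subset of the smooth locus $\Sigma$ of $\Mst$. We will show that it is a single point.

\begin{proposition}\label{prop:centre}
The map $\Phi$ extends holomorphically to $0$, and $\Phi(0)\notin X$. The set $Y:=\Mpst\setminus\Phi(\bar D)$ is a compact open subset of $\Sigma$.
\end{proposition}

\begin{proof}
We use the classical length--area argument. By proposition~\ref{prop:open}, all cluster points of $\Phi(z)$ as $z\to0$ lie outside $X$. For small $r_0$, the map $\Phi$ thus embeds $\{0<|z|<r_0\}$ holomorphically as a relatively compact open subset of $\Sigma$. This subset has finite area $a$ for a \name{Hermit}ian metric on $\Sigma$. The length $\ell(r)$ of the image of $\{|z|=r\}$ satisfies
\[
\int_0^{r_0}\ell(r)^2\,\frac{dr}r\le2\pi a
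\]
by the \name{Cauchy}-\name{Schwarz} inequality. So there are radii $r_n\to0$ for which these \name{Jordan} curves converge to a point $p\in\Sigma\setminus X$. For large $n$ they bound discs $B_n$ shrinking to $p$.

The images of $\{0<|z|<r_n\}$ and $\{r_n<|z|<r_0\}$ are connected and miss $\partial B_n$. As $\Phi$ is open, one of them meets $B_n$ and hence lies in it. For large $n$ this cannot be the second. Thus $\Phi(z)\to p$ as $z\to0$, and the singularity is removable. By the open mapping theorem the compact set $\Phi(\bar D)=X\cup\{p\}$ is open, which proves the last statement.
\end{proof}

\begin{proposition}\label{prop:Enoki}
If $C^2=0$, then $Y$ is empty.
\end{proposition}

\begin{proof}
Let $\cE\in Y$. It is non-filtrable by proposition~\ref{prop:stable}. By \eqref{eq:dual}, all cohomology of $\cE\otimes\cN$ vanishes for every $\cN\in\Pic^0(S)$. Applying this to $\cN$ and to $\cN(-C)$ gives
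\[
H^0\big(C,(\cE\otimes\cN)|_C\big)=0 .
\]
By lemma~\ref{lem:C}, $\cE|_C$ has no line subbundle of degree zero. Let $\nu\colon\PP^1\to C$ be the normalisation. If $\nu^*\cE$ were trivial, an eigenvector of the gluing matrix at the node would give such a subbundle. So $\nu^*\cE\cong\cO(a)\oplus\cO(-a)$ with $a\ge1$, and $H^1(\PP^1,\nu^*\End\cE)\ne0$.

The \name{Kodaira}-\name{Spencer} map of the family of bundles $\nu^*\cE$, $\cE\in Y$, is the composition
\[
H^1(S,\End\cE)\longrightarrow H^1(C,\End\cE|_C)\longrightarrow H^1(\PP^1,\nu^*\End\cE).
\]
The second map is onto because $\nu_*\cO_{\PP^1}/\cO_C$ is supported at a point. For the first, note that a morphism $\cE\to\cE\otimes\cK(C)$ has determinant in $H^0(\cK^2(2C))=0$, and so vanishes since $\cE$ is non-filtrable. By duality $H^2(\End\cE\otimes\cO(-C))=0$, so the first map is onto as well. The \name{Kodaira}-\name{Spencer} map is therefore non-zero at every point of $Y$.

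Now choose $\cE\in Y$ with $a$ minimal. By semicontinuity $a$ is constant near $\cE$. By \name{Grauert}'s theorem the identity of $\nu^*\cE$ then extends to a local trivialisation of the family. So the \name{Kodaira}-\name{Spencer} map vanishes at $\cE$, a contradiction.
\end{proof}

For the half \name{Inoue} surface we first show that meromorphic maps between non-filtrable bundles have no poles.

\begin{lemma}\label{lem:poles}
Let $\cE$ and $\cE'$ be non-filtrable bundles of type \eqref{eq:type} on the half \name{Inoue} surface. If there is a non-zero morphism $f\colon\cE\to\cE'(nC)$ with $n\ge0$, then $\cE\cong\cE'$.
\end{lemma}

\begin{proof}
Let $\cI$ be a torsion-free rank one quotient of $\cE|_C$. Since $\cI$ has depth one, the kernel $\cV$ of $\cE\to\cI$ is locally free. It is non-filtrable, hence stable. It has $c_1(\cV)=2k$ and $\chi(\cV)=-\chi(\cI)$, so \eqref{eq:RR} gives $\Delta(\cV)=4\chi(\cI)$. As $\pi_1(S)\cong\Z$, the holonomy of a projectively flat unitary connection fixes a point of $\PP^1$, so such a connection is reducible. By (G1) we conclude that $\chi(\cI)\ge1$.

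The same applies to $\cE'$. Since $\chi(\cE'|_C)=k\cdot C=1$, every rank one subsheaf of $\cE'|_C$ has $\chi\le0$. Every rank one subsheaf of $\cE'(nC)|_C$ thus has $\chi\le-n$, and $f|_C$ cannot have rank one. For $n\ge1$ it cannot have rank two either, because $\chi(\cE'(nC)|_C)=1-2n<\chi(\cE|_C)$. In this case $f|_C=0$, and we may lower $n$ by one.

We are left with $n=0$. As $\cE$ is non-filtrable, $\det f\in H^0(\cO)$ is non-zero, so $f$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:half}
On the half \name{Inoue} surface, $Y$ is empty.
\end{proposition}

\begin{proof}
Otherwise let $Y_0$ be a component of $Y$. It is a compact \name{Riemann} surface with at most two filtrable points. As stable bundles are simple, the obstruction to gluing the local universal families lies in $H^2(Y_0,\cO^*)=0$. So there is a bundle $\mathbb E$ on $S\times Y_0$ whose restriction $\cE_y$ to $S\times\{y\}$ represents $y$.

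Let $\pi\colon S\times Y_0\to S$ be the projection, and twist $\mathbb E$ by a high power of an ample line bundle on $Y_0$. By the \name{Grauert}-\name{Remmert} theorem on projective morphisms \cite[chapter~IV]{BS}, the sheaf $\cW:=\pi_*\mathbb E$ is coherent and $\pi^*\cW\to\mathbb E$ is onto. We obtain surjections
\[
q_y\colon\cW\longrightarrow\cE_y,\qquad y\in Y_0,
\]
from one and the same sheaf on $S$.

Choose non-filtrable points $y_1,\dots,y_m$ such that
\[
q:=(q_{y_1},\dots,q_{y_m})\colon\cW\longrightarrow\cG:=\cE_{y_1}\oplus\dots\oplus\cE_{y_m}
\]
is generically onto, with $m$ maximal. This is possible because $2m\le\rank\cW$. Let $y$ be a non-filtrable point different from all $y_j$. By maximality $q_y(\ker q)$ has rank less than two, so it is zero. Hence $q_y$ factors through $q(\cW)$.

The support of $\cG/q(\cW)$ lies in the union of $C$ and a finite set. Outside this finite set, $q(\cW)$ contains $\cG(-nC)$ for some $n\ge0$. By \name{Hartogs}' theorem we get a non-zero morphism $\cG(-nC)\to\cE_y$ on $S$. Lemma~\ref{lem:poles} now gives $\cE_y\cong\cE_{y_j}$ for some $j$, which contradicts $y\ne y_j$.
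\end{proof}

\section{The moduli spaces}
\label{sec:moduli}

We can now prove the main theorem of \cite{S}. As in that paper, the smooth structure along the boundary is the one supplied by the parametrisation.

\begin{theorem}\label{theo:main}
Let $S$ be a minimal class VII surface with $b_2(S)=1$, endowed with any \name{Gauduchon} metric. Then $\Phi$ induces a homeomorphism onto $\Mpst$ from the closed disc $\bar D$ with $\cR$ and $\cR^{-1}(-C)$ identified for each $\cR\in R(S)\cap\bar D$. It sends $\cL\in\partial D$ to $\cL\oplus\cL^{-1}\cK$, and $\cL\in D\setminus(U(S)\cup\{0\})$ to $\cE_\cL$. Moreover:
\begin{enumerate}
\item If $\deg\cK<0$, as is always the case on a half or parabolic \name{Inoue} surface, then $\Phi\colon\bar D\to\Mpst$ is a homeomorphism and $\Phi\colon D\to\Mst$ is biholomorphic.
\item If $\deg\cK\ge0$, then $S$ is an \name{Enoki} surface and $\Phi$ gives bijections
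\[
\bar D\setminus U(S)\longrightarrow\Mpst,\qquad D\setminus U(S)\longrightarrow\Mst .
\]
They are local homeomorphisms away from $R(S)$, and the second is holomorphic. The space $\Mst$ is a complex curve whose singularities are simple normal crossings at the points $\cE_\cR$, $\cR\in R(S)\cap D$, where
\[
\lim_{\cL\to\cR^{-1}(-C)}\cE_\cL=\cE_\cR=\lim_{\cL\to\cR}\cE_\cL .
\]
On every \name{Enoki} surface the number $|U(S)|$ of double points is finite for each metric and unbounded as the metric varies.
\item On the half \name{Inoue} surface $\Phi(0)=\cA_\cO\cong\cA_\cF$, and all points of $\Mpst$ are filtrable.
\item On an \name{Enoki} or parabolic \name{Inoue} surface $\Phi(0)$ is the only non-filtrable point of $\Mpst$.
\end{enumerate}
If $R(S)\cap\partial D$ is empty, then $\Mpst$ is a compact one-dimensional complex space with smooth boundary a circle. Its interior is $\Mst$, which has exactly $|U(S)|$ singular points.
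\end{theorem}

\begin{proof}
The map $\Phi\colon\bar D\to\Mpst$ is continuous by propositions~\ref{prop:continuous} and~\ref{prop:centre}, and onto by propositions~\ref{prop:Enoki} and~\ref{prop:half}. By propositions~\ref{prop:stable} and~\ref{prop:centre} its only identifications are those of \eqref{eq:glue}. A continuous surjection between compact \name{Hausdorff} spaces is a quotient map. This proves all the topological assertions.

On $D\setminus(U(S)\cup R(S))$ the map is an injective holomorphic map to the \name{Riemann} surface $\Sigma$, hence biholomorphic onto its image. The singularities were found in proposition~\ref{prop:local}. If $R(S)$ misses $\partial D$, a thin collar of $\partial D$ is mapped homeomorphically onto a neighbourhood of the split bundles, and biholomorphically in the interior. This is the required boundary chart. Since $\Mpst\setminus X=\{\Phi(0)\}$, statements (3) and (4) follow from proposition~\ref{prop:stable}.

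It remains to vary the metric on an \name{Enoki} surface. Put $v:=\deg\cO(C)>0$. Each $\cO(rC)$ has two square roots, so
\[
|U(S)|=2\,\big|\{r\in\Z:0\le rv\le\deg\cK\}\big| .
\]
We use \name{Buchdahl}'s criterion \cite{Bu00}. Let $\varphi$ be a real $\partial\dbar$-closed $(1,1)$-form with $\int\varphi^2>0$ and $\int\varphi\wedge\omega>0$, whose integral over every irreducible curve of negative self-intersection is positive. Then $\varphi+i\partial\dbar\psi$ is positive for some real function $\psi$.

Our surface has no curve of negative self-intersection. Let $\kappa$ and $\gamma$ be \name{Chern} forms of $\cK$ and $\cO(C)$, and put $\varphi:=\omega-t\kappa+s\gamma$. For any given $t$, both
\[
\int\varphi^2=\int\omega^2-2t\deg\cK-t^2+2sv\quad\text{and}\quad\int\varphi\wedge\omega=\int\omega^2-t\deg\cK+sv
\]
are positive for large $s$. For the resulting \name{Gauduchon} metric, $\cK$ has degree $\int\kappa\wedge\varphi=\deg\cK+t$, while $\cO(C)$ still has degree $\int\gamma\wedge\varphi=v$. So $|U(S)|\to\infty$ as $t\to\infty$.
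\end{proof}

\begin{remark}
The set $R(S)$ meets $\partial D$ exactly when $S$ is an \name{Enoki} surface and $\deg\cK/\deg\cO(C)$ is a non-negative integer. It then does so in two points $\cR$. For these, the limit of $\cE_\cL$ as $\cL\to\cR^{-1}(-C)$ is the split bundle $\cR\oplus\cR^{-1}\cK$. Thus two of the $|U(S)|$ double points are the points where, in the description of \cite{S}, the disc touches its boundary. The other $|U(S)|-2$ are the nodes of $\Mst$.
\end{remark}

\end{document}
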